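# Compactness and dichotomy for the fractional Laplacian by cutting one slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parini and Salort proved that a sequence of quasi-open sets of bounded measure has a subsequence that either converges up to translations, or splits into two distant pieces at a vanishing cost in the resolvent norm. We give a short elementary proof. Centre the torsion functions at their coordinate medians. If they are tight, apply Rellich's theorem. If not, remove a wide slab containing little volume, and control the resolvent by one energy estimate. The same construction proves their fractional concentration-compactness theorem. We also show that their application to general shape functionals needs an extra hypothesis, and we prove a corrected version.

## 1. Introduction

### Setting

Let $N\ge1$ and $0<s<1$. Functions are real-valued, $H^s=H^s(\mathbb R^N)$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^N)$ or the corresponding operator norm. The form of $(-\Delta)^s$ is
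$$
E(u,v)=\kappa\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad E(u):=E(u,u)=\int|\xi|^{2s}|\hat u|^2\,d\xi ,
$$
where $\kappa=\kappa(N,s)>0$ and the Fourier transform is unitary [DPV, Proposition 3.4].

The terms *quasi-open* and *quasi-everywhere* (q.e.) refer to the usual capacity of the $H^s$ norm. Functions in $H^s$ are identified with their quasi-continuous representatives [AH, Chapter 6]. Thus their strict superlevel sets are quasi-open, a.e. inequalities between them hold q.e., and
$$
H^s_0(\Omega)=\{u\in H^s: u=0\text{ q.e. outside }\Omega\}
$$
is a closed subspace of $H^s$.

For $|\Omega|<\infty$ and $f\in L^2$, the function $u=R_\Omega f\in H^s_0(\Omega)$ is defined by
$$
E(u,v)=\int fv\qquad\text{for all }v\in H^s_0(\Omega).
$$
The *torsion function* is $w_\Omega=R_\Omega\mathbf 1_\Omega$, and $\lambda_1(\Omega)=\inf\{E(v)/\|v\|^2:0\ne v\in H^s_0(\Omega)\}$.

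A sequence $\Omega_n$ of bounded measure *$\gamma$-converges* to $\Omega$ if $w_{\Omega_n}\to w_\Omega$ in $L^2$. It *weakly $\gamma$-converges* to $\Omega$ if $w_{\Omega_n}$ converges, weakly in $H^s$ and strongly in $L^2$, to some $w$ with $\Omega=\{w>0\}$.

The following is the main theorem of Parini and Salort [PS, Theorem 1.2]. All references to [PS] are to its arXiv version.

**Theorem A.** *Let $\Omega_n\subset\mathbb R^N$ be quasi-open sets with $|\Omega_n|\le c$. Along a subsequence, one of the following holds.*

**(i) Compactness.** *There are $y_n\in\mathbb R^N$ such that $y_n+\Omega_n$ weakly $\gamma$-converges to a quasi-open set, possibly empty.*

**(ii) Dichotomy.** *There are quasi-open sets $\Omega_n^1,\Omega_n^2\subset\Omega_n$ such that, with $\widetilde\Omega_n=\Omega_n^1\cup\Omega_n^2$,*
$$
\|R_{\Omega_n}-R_{\widetilde\Omega_n}\|\to0,\qquad \operatorname{dist}(\Omega_n^1,\Omega_n^2)\to\infty,\qquad \liminf_n|\Omega_n^i|>0\quad(i=1,2).
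$$

In our proof $\widetilde\Omega_n$ is simply $\Omega_n$ minus a slab. We also obtain $\sup_n\lambda_1(\Omega_n^i)<\infty$, so neither piece is spectrally negligible.

### Previous proofs

For the Laplacian the theorem is due to Bucur [B]. The proof in [PS] follows his scheme, which has four steps.

1. Apply Lions' concentration-compactness trichotomy [L], with a fractional energy-splitting inequality, to the torsion functions.
2. Treat vanishing by a fractional version of Lieb's intersection lemma [Li] and the continuity of the spectrum under $\gamma$-convergence.
3. In the dichotomy case, show that the torsion functions of $\Omega_n$ and $\widetilde\Omega_n$ are close.
4. Pass from torsion functions to resolvents by $L^p$–$L^\infty$ regularity, duality and Riesz–Thorin interpolation.

The shortest version of this scheme that I know is that of Bucur, Buttazzo and Velichkov [BBV, Section 3]. It treats the Laplacian in the wider class of capacitary measures, and it still uses Lions' lemma, a separate vanishing argument and step 4. In the fractional case I know of no proof other than that of [PS]. The later work of Zahl [Z] concerns the related problem of generalized minimizers for $\lambda_k(\Omega)+|\Omega|$.

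### What is new

Two short lemmas replace the four steps.

* **A direct resolvent estimate (Lemma 1)** replaces steps 3 and 4. We cut where the *volume* is small. Poincaré's inequality then controls all right-hand sides $f\in L^2$ at once.
* **Centring at medians (Lemma 2)** replaces steps 1 and 2. After this centring, any failure of tightness is already a splitting, so there is no vanishing case.

Sections 2 and 3 contain the whole proof of Theorem A. Besides the basic facts above, they quote only Rellich's theorem: the restriction map $H^s\to L^2(B_r)$ is compact [DPV, Theorem 7.1]. They use no concentration-compactness lemma, maximum principle, regularity theory, rearrangement or interpolation.

Section 4 derives [PS, Theorem 1.1] from the same construction. Section 5 gives a counterexample to [PS, Theorem 1.3] as stated, and a repair. Neither section is needed for Theorem A.

The individual tools are classical. The proof of (1) below is Nash's Fourier argument [N]. Inequality (4) comes from the Caccioppoli or IMS localization identity; see [LY] for a nonlocal form and [BBV] for its use on torsion functions. Centring at medians is standard in probability. Cutting domains along hyperplanes or strips appears in [MP, BM].

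## 2. Elementary inequalities

From now on, $C$ denotes constants depending only on $N$, $s$ and $c$.

**Poincaré's inequality.** If $v\in H^s$ and $m=|\{v\ne0\}|<\infty$, then
$$
\|v\|^2\le C\,m^{2s/N}E(v).\tag{1}
$$
Indeed, $|\hat v|^2\le m\|v\|^2$ by Cauchy–Schwarz. Splitting Plancherel's integral at $|\xi|=\rho$ gives
$$\|v\|^2\le m|B_\rho|\,\|v\|^2+\rho^{-2s}E(v).$$
For $m>0$, choose $\rho$ with $m|B_\rho|=1/2$.

Consequently, if $|\Omega|\le c$, then $H^s_0(\Omega)$ is a Hilbert space under $E$. So $R_\Omega$ is well defined, and it is self-adjoint because $E$ is symmetric. Testing the equation with its solution and using (1) gives
$$
\|R_\Omega f\|_{H^s}\le C\|f\|,\qquad\text{in particular}\quad\|w_\Omega\|_{H^s}\le C.\tag{2}
$$

**Cut-offs.** Let $\eta$ be $1/L$-Lipschitz with $|\eta|\le1$, and let $u\in H^s$. Then
$$
E(\eta u)^{1/2}\le E(u)^{1/2}+CL^{-s}\|u\|,\tag{3}
$$
$$
E(\eta u)\le E(u,\eta^2u)+CL^{-2s}\|u\|^2.\tag{4}
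$$
To prove these, note that for every $y$,
$$
\int\frac{|\eta(x)-\eta(y)|^2}{|x-y|^{N+2s}}\,dx\le\int\frac{\min\{4,|z|^2/L^2\}}{|z|^{N+2s}}\,dz=CL^{-2s}.
$$
Write $a=\eta(x)$, $b=\eta(y)$, $p=u(x)$, $q=u(y)$. Then (3) follows from $|ap-bq|\le|p-q|+|q|\,|a-b|$ and Minkowski's inequality. In particular, multiplication by $\eta$ preserves $H^s$ and every $H^s_0(\Omega)$. Inequality (4) follows by integrating
$$
(ap-bq)^2=(p-q)(a^2p-b^2q)+pq\,(a-b)^2
$$
against the kernel and using $pq\le(p^2+q^2)/2$.

## 3. Proof of Theorem A

**Lemma 1 (the cost of a cut).** *Let $\widetilde\Omega\subset\Omega$ be quasi-open sets with $|\Omega|\le c$. Let $\eta:\mathbb R^N\to[0,1]$ be $1/L$-Lipschitz and equal to $1$ on $\Omega\setminus\widetilde\Omega$. Put $m=|\Omega\cap\{\eta>0\}|$. Then*
$$
\|R_\Omega-R_{\widetilde\Omega}\|\le C\big(m^{2s/N}+L^{-2s}\big).
$$

*Proof.* Let $\|f\|=1$, $u=R_\Omega f$ and $\tilde u=R_{\widetilde\Omega}f$. The two equations show that $u-\tilde u$ is $E$-orthogonal to $H^s_0(\widetilde\Omega)$. So $\tilde u$ is the point of that space nearest to $u$. The space also contains $u-\eta u$. Hence
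$$
\int f(u-\tilde u)=E(u,u-\tilde u)=E(u-\tilde u)\le E(\eta u).\tag{5}
$$
The equation for $u$ gives $E(u,\eta^2u)=\int f\eta^2u\le\|\eta u\|$. By (4), (2), and then (1) applied to $\eta u$,
$$
E(\eta u)\le\|\eta u\|+CL^{-2s}\le Cm^{s/N}E(\eta u)^{1/2}+CL^{-2s}.
$$
Therefore $E(\eta u)\le C(m^{2s/N}+L^{-2s})$. By (5), the self-adjoint operator $R_\Omega-R_{\widetilde\Omega}$ is nonnegative. Its norm is thus the supremum of the left side of (5) over $\|f\|=1$. ∎

Call a sequence of finite measures $\mu_n$ *tight* if $\sup_n\mu_n(\{|x|>r\})\to0$ as $r\to\infty$.

**Lemma 2 (medians).** *Let $\mu_n$ be finite, nonnegative, absolutely continuous measures on $\mathbb R^N$. After translating each $\mu_n$, either the sequence is tight, or there are a unit vector $e$, a number $\delta>0$ and a relabelled subsequence such that*
$$
\mu_n(\{x\cdot e<0\})\ge\delta,\qquad\mu_n(\{x\cdot e>3n^2\})\ge\delta\qquad\text{for all }n.\tag{6}
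$$

*Proof.* By the intermediate value theorem, we can translate $\mu_n$ so that each coordinate hyperplane bisects it. For $e\in\{\pm e_1,\dots,\pm e_N\}$, let
$$
\delta_e=\lim_{r\to\infty}\ \limsup_{n\to\infty}\ \mu_n(\{x\cdot e>r\}).
$$
If all $2N$ numbers vanish, the sequence is tight, since finitely many indices can always be handled by enlarging $r$. Otherwise take $0<\delta<\delta_e$, and choose $n_1<n_2<\cdots$ with $\mu_{n_k}(\{x\cdot e>3k^2\})\ge\delta$. By bisection, $\mu_{n_k}(\{x\cdot e<0\})=\mu_{n_k}(\{x\cdot e>0\})\ge\delta$. ∎

**Proof of Theorem A.** By (2), the functions $w_n=w_{\Omega_n}$ are bounded in $H^s$. Apply Lemma 2 to $\mu_n=w_n^2\,dx$, and translate the sets accordingly. This affects neither alternative of the theorem.

*The tight case.* A subsequence of $w_n$ converges weakly in $H^s$ to some $w$. By Rellich's theorem it converges in $L^2(B_r)$ for every $r$, and by tightness it converges in $L^2(\mathbb R^N)$. This is (i), with limit $\{w>0\}$.

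*The case (6).* Write $t=x\cdot e$, and divide $\{0<t<3n^2\}$ into $n$ slabs of width $3n$. One of them, $S_n=\{a_n<t<a_n+3n\}$, satisfies $|\Omega_n\cap S_n|\le c/n$. Remove its closed middle third, leaving the quasi-open sets
$$
\Omega_n^1=\Omega_n\cap\{t<a_n+n\},\qquad\Omega_n^2=\Omega_n\cap\{t>a_n+2n\}.
$$
Their distance is at least $n$. Define
$$
\phi_n^1=\min\Big\{1,\frac{(a_n+n-t)^+}{n}\Big\},\qquad
\phi_n^2=\min\Big\{1,\frac{(t-a_n-2n)^+}{n}\Big\}.\tag{7}
$$
The function $\eta_n=1-\phi_n^1-\phi_n^2$ is $1/n$-Lipschitz with values in $[0,1]$. It equals $1$ on the middle third and vanishes outside $S_n$. Lemma 1 gives
$$
\|R_{\Omega_n}-R_{\Omega_n^1\cup\Omega_n^2}\|\le C\big(n^{-2s/N}+n^{-2s}\big)\to0.
$$

Finally, let $v=\phi_n^iw_n\in H^s_0(\Omega_n^i)$. We have $\|v\|^2\ge\delta$ by (6), and $E(v)\le C$ by (2) and (3). Thus $\lambda_1(\Omega_n^i)\le C/\delta$, and (1) gives $\delta\le C|\Omega_n^i|^{2s/N}$. This proves (ii). ∎

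**Remark.** The proof also works for $s=1$. In that case $E(u)=\int|\nabla u|^2$, and (3) and (4) follow from the product rule.

## 4. Concentration-compactness in $H^s$

**Theorem B.** *Let $u_n$ be bounded in $H^s$, with $\|u_n\|^2\to\lambda$. Along a subsequence, either suitable translates of $u_n^2\,dx$ are tight, or there are $\alpha\in(0,\lambda)$ and $u_n^1,u_n^2\in H^s$ such that*
$$
\|u_n-u_n^1-u_n^2\|\to0,\qquad\|u_n^1\|^2\to\alpha,\qquad\|u_n^2\|^2\to\lambda-\alpha,
$$
$$
\operatorname{dist}(\operatorname{supp}u_n^1,\operatorname{supp}u_n^2)\to\infty,\qquad\liminf_n\big(E(u_n)-E(u_n^1)-E(u_n^2)\big)\ge0.
$$

In the second alternative the superscripts label the two pieces. The two alternatives give cases (i) and (iii) of [PS, Theorem 1.1], so Theorem B implies that theorem. Its vanishing alternative can be omitted, because its dichotomy alternative does not require either piece to be tight.

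*Proof.* Apply Lemma 2 to $\mu_n=|u_n|^2dx$, and suppose that (6) holds. Among the same $n$ slabs, now choose $S_n$ with $\mu_n(S_n)\le\|u_n\|^2/n$. Put $u_n^i=\phi_n^iu_n$, with $\phi_n^i$ as in (7).

The supports are at distance at least $n$, and $\|u_n-u_n^1-u_n^2\|^2\le\mu_n(S_n)\to0$. Hence $\|u_n^1\|^2+\|u_n^2\|^2\to\lambda$. Both terms are at least $\delta$, so along a subsequence $\|u_n^1\|^2\to\alpha\in[\delta,\lambda-\delta]$.

The proof of (3) applies unchanged to the vector-valued function $\eta=(\phi_n^1,\phi_n^2)$, which is $1/n$-Lipschitz and has length at most $1$. It gives
$$
\big(E(u_n^1)+E(u_n^2)\big)^{1/2}\le E(u_n)^{1/2}+Cn^{-s}\|u_n\|.
$$
Since $u_n$ is bounded in $H^s$, the last assertion follows. ∎

## 5. The application to shape functionals

Call a functional $J$ on quasi-open sets, with values in $(-\infty,+\infty]$, *admissible* if it is bounded below, translation invariant, nonincreasing under inclusion and $\gamma$-lower semicontinuous. Fix $c>0$ and put
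$$J_*=\inf\{J(\Omega):|\Omega|=c\}.$$
Theorem 1.3 of [PS] asserts that every admissible $J$ satisfies one of the following.

* **(a)** The infimum is attained.
* **(b)** Some minimizing sequence, with $|\Omega_n|=c$, has the form $\Omega_n=\Omega_n^1\cup\Omega_n^2$, where $\operatorname{dist}(\Omega_n^1,\Omega_n^2)\to\infty$ and $\liminf|\Omega_n^i|>0$ for $i=1,2$.

The proof there uses $J(\widetilde\Omega_n)\to J_*$. Admissibility does not imply this, and the assertion fails in this generality.

We need two standard facts. For $v\in H^s$ and $\tau\ge0$, comparison of the integrands gives
$$
E\big((v-\tau)^+\big)\le E\big(v,(v-\tau)^+\big)\le E(v).\tag{8}
$$
Taking $v=\varphi-w_\Omega$ and $\tau=0$ yields the comparison principle
$$
\varphi\in C_c^\infty(\mathbb R^N)\cap H^s_0(\Omega),\quad(-\Delta)^s\varphi\le1\quad\Longrightarrow\quad\varphi\le w_\Omega.\tag{9}
$$
In particular $w_\Omega\ge0$. Every $\varphi\in C_c^\infty$ satisfies $(-\Delta)^s\varphi\le1$ after multiplication by a small positive constant.

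### A counterexample

**Proposition C.** *For every $N$, $s$ and $c$, there is an admissible $J$ for which both (a) and (b) fail.*

*Proof.* Let $B$ be the open ball centred at $0$ with $|B|=c/4$. For $j\ge1$, choose $r_j>0$ so that
$$
A_j=B\cup(je_1+B)\cup\bigcup_{i=0}^{j}B_{r_j}(ie_1)
$$
has measure $c$. Balls are connected and consecutive centres are at distance $1$. So $A_j$ cannot be divided into two nonempty parts at distance greater than $1$. Define
$$
J(\Omega)=\inf\Big(\{2\}\cup\{1/j:\ \Omega\text{ contains a translate of }A_j\text{ q.e.}\}\Big).
$$
This functional is nonnegative, nonincreasing and translation invariant, and $J_*=0$.

To check lower semicontinuity, it suffices to consider $\Omega_n$ that $\gamma$-converge to $\Omega$ with $J(\Omega_n)\to\ell<2$. For large $n$, choose $j_n,y_n$ with $y_n+A_{j_n}\subset\Omega_n$ q.e. and $1/j_n\to\ell$. By (9), $w_{\Omega_n}$ dominates the translates of a fixed nonnegative bump by $y_n$ and by $y_n+j_ne_1$. Since $w_{\Omega_n}$ converges in $L^2$, both sequences of points are bounded. Along a subsequence, therefore, $j_n=j$ and $y_n\to y$.

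Let $0\le\varphi\in C_c^\infty(y+A_j)$ satisfy $(-\Delta)^s\varphi\le1$. By (9), $\varphi\le w_{\Omega_n}$ for large $n$, so $\varphi\le w_\Omega$ q.e. Countably many such sets $\{\varphi>0\}$ cover $y+A_j$. Hence $y+A_j\subset\Omega$ q.e., and $J(\Omega)\le1/j=\ell$. So $J$ is admissible.

If $|\Omega|=c$ and $J(\Omega)<2$, then $\Omega$ agrees a.e. with a translate of some $A_j$. It therefore cannot split into two parts of positive measure at distance greater than $1$. This excludes (b). If moreover $J(\Omega)=0$, then $\Omega$ agrees a.e. with translates of infinitely many $A_j$. This is impossible, since the $A_j$ are bounded open sets whose diameters tend to infinity. This excludes (a). ∎

### The corrected statement

**Theorem D.** *Let $J$ be admissible. Then either (a) holds, or every minimizing sequence has a subsequence satisfying Theorem A(ii). Moreover, (a) or (b) holds if $J$ also satisfies:*

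**(H)** *If $\Omega_n$ is minimizing, $\widetilde\Omega_n\subset\Omega_n$ is quasi-open and $\|R_{\Omega_n}-R_{\widetilde\Omega_n}\|\to0$, then $J(\widetilde\Omega_n)\to J_*$.*

For the Dirichlet eigenvalues, the min–max principle gives $|\lambda_j(\Omega)^{-1}-\lambda_j(\widetilde\Omega)^{-1}|\le\|R_\Omega-R_{\widetilde\Omega}\|$. So (H) holds for $J=F(\lambda_1,\dots,\lambda_k)$ whenever $F$ is continuous and $\lambda_k$ is bounded along minimizing sequences, for example for $J=\lambda_k$. I make no claim about (H) for merely lower semicontinuous $F$.

The proof uses the enlargement lemma of Buttazzo and Dal Maso [BD]. We prove the fractional version for completeness.

**Lemma 3.** *Suppose that $|\Omega_n|\le c$ and $\Omega_n$ weakly $\gamma$-converges to $\Omega$. Then $|\Omega|\le c$. Along a subsequence there are quasi-open sets $D_n\supset\Omega_n$, with $|D_n|\le2c$, that $\gamma$-converge to $\Omega$.*

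*Proof.* **Step 1: $w_A\le M=M(N,s,c)$ whenever $|A|\le2c$.** This is Stampacchia's argument. Put $I(\tau)=\int(w_A-\tau)^+$, so that $-I'(\tau)=|\{w_A>\tau\}|$ a.e. By (8), $E((w_A-\tau)^+)\le I(\tau)$. Cauchy–Schwarz and (1) then give $I\le C(-I')^{1+2s/N}$. Thus $(I^{2s/(N+2s)})'\le-1/C$ a.e. where $I>0$. Since $I(0)\le C$, the claim follows.

**Step 2: the enlarged sets.** We may assume that $w_n=w_{\Omega_n}\to w$ a.e., where $w\ge0$ and $\Omega=\{w>0\}$. Fatou's lemma gives $|\Omega|\le c$, and Cauchy–Schwarz then gives $w_n\to w$ in $L^1$. Fix $\varepsilon>0$ and set
$$
A=\Omega\cap\{w_\Omega>\varepsilon\},\qquad u_n=w_{\Omega_n\cup A},\qquad g=Mw_\Omega/\varepsilon.
$$
Along a subsequence, $u_n\to u$ weakly in $H^s$, in $L^2_{\rm loc}$ and a.e. We claim that $\int u_n\to\int u$ and $u\in H^s_0(\Omega)$.

By Step 1, $u_n\le g$ q.e. outside $\Omega_n$. So for $k>1$, the function $h=(u_n-g-kw_n)^+$ lies in $H^s_0(\Omega_n)$. By (8) and the equations for $u_n$ and $w_n$, we have $E(h)\le(1-k)\int h-E(g,h)$. Therefore
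$$
E(h)+2(k-1)\int h\le E(g).\tag{10}
$$
Now $0\le u_n\le g+kw_n+h$, the sequence $w_n$ converges in $L^1$, and $k$ is arbitrary. Hence the measures $u_n\,dx$ are tight, and $\int u_n\to\int u$.

By Fatou's lemma, $h_k=(u-g-kw)^+$ also satisfies (10), and $0\le h_k\le u$. So $h_k\rightharpoonup0$ in $H^s$ as $k\to\infty$. Since $u-h_k=\min\{u,g+kw\}\in H^s_0(\Omega)$, we get $u\in H^s_0(\Omega)$.

**Step 3: convergence.** Put $G(v)=2\int v-E(v)$. For any quasi-open $D$ of finite measure, the torsion equation gives
$$
G(w_D)-G(v)=E(w_D-v)\qquad\text{for }v\in H^s_0(D).\tag{11}
$$
By Step 2 and (11), $\limsup G(u_n)\le G(u)\le G(w_\Omega)$. By (8), the function $z=(w_\Omega-\varepsilon)^+\in H^s_0(A)$ satisfies $G(z)\ge G(w_\Omega)-2c\varepsilon$. Applying (11) twice, we find
$$
E(w_\Omega-z)\le2c\varepsilon,\qquad\limsup_nE(u_n-z)\le2c\varepsilon.
$$
By (1), $\|u_n-w_\Omega\|^2\le C\varepsilon$ for arbitrarily large $n$. Take $\varepsilon=1,\frac12,\frac13,\dots$, choose such indices increasingly, and let $D_n$ be the corresponding sets $\Omega_n\cup A$. ∎

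*Proof of Theorem D.* Apply Theorem A to a minimizing sequence.

In case (i), translate the sets and call the limit $\Omega$. Lemma 3 gives
$$J(\Omega)\le\liminf J(D_n)\le\lim J(\Omega_n)=J_*.$$
Choose $r\ge0$ with $|\Omega\cup B_r|=c$. By monotonicity, $\Omega\cup B_r$ is a minimizer. This proves the first assertion.

In case (ii), hypothesis (H) gives $J(\widetilde\Omega_n)\to J_*$. In the notation of Section 3, enlarge $\Omega_n^1$ by $B_{r_n}\cap\{t<a_n+n\}$, choosing $r_n\ge0$ so that the total measure is $c$. The two pieces remain at distance at least $n$, and $J$ does not increase. This gives (b). ∎
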